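\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PI}{\textbf{P1}}
\newcommand{\PII}{\textbf{P2}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Kw}{K_\omega^{(k)}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sA}{\bar{\mathsf{a}}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Conf}{\mathrm{Conf}}

\title{Strong Ramsey Games Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

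\begin{abstract}
In the strong Ramsey game $\R(B,H)$ two players take edges of the board $B$ in turn, and whoever first owns a copy of $H$ wins. For every $k$-uniform hypergraph $H$ the first player wins on $K_n^{(k)}$ once $n$ is large. The central question, raised by Beck for cliques, is whether he can do so in a number of moves independent of $n$ or, equivalently, whether he wins on the infinite board $\Kw$. Several targets are known for which he cannot.

We prove that for general targets this question has no algorithmic answer. For every fixed $k\ge 10^8$ we turn any two-counter machine into a single $k$-uniform hypergraph $H$ such that $\R(\Kw,H)$, played from the empty board, is a first player win if the machine halts and a draw otherwise. Consequently, even among the targets which the first player wins in bounded time, the time he needs is not bounded by any computable function of the size of the target. Moreover, if ZFC is consistent, there is a target whose game is a draw although ZFC cannot prove it.
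\end{abstract}

\noindent\emph{Keywords:} Positional games, Ramsey games, Strong games, Undecidability

\section{Introduction}
\subsection{Background}
The theory of positional games goes back to Hales and Jewett \cite{HJ} and Erd\H{o}s and Selfridge \cite{ES}; the standard reference is Beck's monograph \cite{Beck08}. In a \emph{weak} game one player, Maker, tries to occupy a winning set, and the other, Breaker, only tries to stop him. In a \emph{strong} game both players race for the same goal, and far less is understood.

We consider the \emph{strong Ramsey game} $\R(B,H)$, whose graph version is due to Harary \cite{Harary}. The \emph{board} $B$ and the \emph{target} $H$ are $k$-uniform hypergraphs, with $H$ finite and without isolated vertices. Two players, \PI{} and \PII{}, claim unclaimed edges of $B$ in turn, with \PI{} moving first. The first to own a copy of $H$ wins, and a play in which this never happens is a draw. By strategy stealing, \PII{} never has a winning strategy, so each game is either a \PI-win or a draw. Together with Ramsey's theorem, this shows that $\R(K_n^{(k)},H)$ is a \PI-win for all large $n$.

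This argument does not show that the length of the win stays bounded as $n\to\infty$, which is equivalent to $\R(\Kw,H)$ being a \PI-win. Beck \cite{Beck02,Beck08} asked whether it does when $H$ is the graph $K_q$. The answer is yes for $q\le4$, the case $q=4$ having been completed by Bowler and Gut \cite{BG}, and it is unknown for $q\ge5$. Bowler and Ortm\"uller \cite{BO1} found a winning strategy for $K_5\setminus K_3$.

For general targets the answer can be no. Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid \cite{Hefetz} found a $5$-uniform target whose game on the infinite board is a draw. David, Hartarsky and Tiba \cite{DHT} found a $4$-uniform one, and showed that $K_6\setminus K_4$ gives a draw on two disjoint copies of $K_\omega$. Ai, Gao, Xu and Yan \cite{AGXY} gave infinitely many graphs with the latter property, and Bowler and Ortm\"uller \cite{BO2} gave infinitely many $3$-uniform draws on one board.

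Since both outcomes occur, two problems remain. One would like a criterion telling which targets \PI{} wins in bounded time, and for those targets one would like to bound the time in terms of $H$. We show that there is no computable criterion and no computable bound.

The closest earlier hardness results that we know concern finite boards which are part of the input. In that setting Slany \cite{Slany} proved graph Ramsey games to be PSPACE-complete. In our problem the board is complete and initially empty, so the target is the only place where anything can be encoded, and it serves both players. In a different direction, Li and Liu \cite{LL} recently proved undecidability results for Tur\'an problems with finite forbidden families of large fixed rank.

\subsection{Results}
A \emph{two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state $q_{\rm halt}$, and two counters with values in $\{0,1,\dots\}$, both initially zero. Each non-halting state carries one instruction concerning one of the counters. This is either ``increase the counter and go to $q'$'' or ``if the counter is zero go to $q'$, otherwise decrease it and go to $q''$''. By a theorem of Minsky \cite[Chapter 14]{Minsky}, any Turing machine with a given input can be effectively converted into a two-counter machine which halts if and only if the Turing machine does.

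Our main result is the following.

\begin{thm}\label{th:main}
Let $k\ge10^8$. From a two-counter machine $M$ one can compute a $k$-uniform hypergraph $H_M$ such that $\R(\Kw,H_M)$ is a \PI-win if $M$ halts, and a draw if it does not.
\end{thm}

The set of targets which \PI{} wins is recursively enumerable, so the theorem determines its complexity exactly. In terms of finite boards it reads as follows.

\begin{cor}\label{cor:undec}
Fix $k\ge10^8$. No algorithm decides, given $H$, whether \PI{} can win $\R(K_n^{(k)},H)$ in bounded time as $n\to\infty$. This problem is $\Sigma_1$-complete.
\end{cor}

If $n$ is the Ramsey number of $H$, then \PI{} wins on $K_n^{(k)}$ within $\binom nk$ moves. On larger boards the time can be incomparably longer and still be bounded.

\begin{cor}\label{cor:time}
Fix $k\ge10^8$. For every computable function $F$ there is a target $H$ such that, for all large $n$, the least number of moves in which \PI{} can force a win in $\R(K_n^{(k)},H)$ is independent of $n$ and exceeds $F(|V(H)|)$.
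\end{cor}

\begin{cor}\label{cor:zfc}
Fix $k\ge10^8$. One can construct a target $H$ such that, if ZFC is consistent, then $\R(\Kw,H)$ is a draw, but ZFC does not prove this.
\end{cor}

Our proof needs large rank, and we have not optimised the constant. It does not settle Beck's question for cliques.

\subsection{Overview}
\paragraph{The weak game.}
We first simulate $M$ by a weak game whose winning sets are the copies of finitely many small labelled patterns. If $M$ does not halt, Breaker defends forever. If $M$ halts, Maker wins by a long sequence of moves, each threatening to win within three more.

\paragraph{The target.}
From \cite{Hefetz}, whose scheme is also followed in \cite{DHT}, we take the idea of a rigid \emph{core} which can be built without losing a move, together with a \emph{pair} of edges which lets the owner of a core threaten forever. As in the targets of \cite{AGXY}, there are also some pendant edges. They make these threats slower than Maker's.

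The main difficulty is to make one target behave like a prescribed family of patterns. Our core consists of a rigid piece $R_0$, which carries a generic pattern, and a larger piece attached to $R_0$ at a single vertex. The larger piece contains many copies of $R_0$, overlapping in the way dictated by the labels of the weak game. By threatening to complete the pair, \PI{} can build a second copy of the larger piece without losing the initiative. The copies of $R_0$ inside the first one are then released, and any of them may take over the role of $R_0$. From then on \PI{} wins by completing any pattern of the weak game, and rigidity leaves him no other way to win.

\paragraph{The replies.}
A second difficulty is that the forced replies of \PII{} form a mirror image of what \PI{} builds, and \PII{} may have arranged his opening moves so as to use them. We therefore allow the pair to be attached in several ways, and choose among them so that the mirror image is useless.

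\subsection{Organisation of the paper}
Section~\ref{sec:prelim} introduces the rigid pieces from which the target is assembled. Section~\ref{sec:weak} treats the weak game, and Section~\ref{sec:target} defines $H_M$. The drawing strategy of \PII{} is given in Section~\ref{sec:draw}. The winning strategy of \PI{} is given in Section~\ref{sec:win}, where we also deduce the corollaries. Section~\ref{sec:remarks} contains remarks and open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Setup and notation}
Fix $k\ge10^8$ and put
\[
N=3000,\qquad c=300,\qquad t=100,\qquad \ell=2N+5,\qquad h=\lfloor (k-5)/3\rfloor,
\]
so that $5\le k-3h\le7$. A vertex of the board is \emph{free} if it lies in no claimed edge. A copy of a hypergraph always comes with an isomorphism, so that its named parts are well defined. We also fix a set of $90$ \emph{positions} $\pi$, each with a set $S_\pi\subseteq\{1,2,3\}$ of size $1$ or $2$, such that each of the six possible sets occurs $15$ times.

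Choose, once and for all, $N+94$ maps $[N]\to\{1,2,3\}$, called \emph{layers}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{L1} Any two of the $3(N+94)+2$ sets given by the fibres of the layers, $\varnothing$ and $[N]$ differ in at least $2c$ elements.
\item\label{L2} Any two elements of $[N]$ are separated by one of the first $N$ layers.
\end{enumerate}
Random maps work. Each symmetric difference in \ref{L1} has binomially distributed size with mean at least $1000$, so by Hoeffding's inequality it is too small with probability less than $e^{-100}$. A given pair violates \ref{L2} with probability $3^{-N}$. There are fewer than $10^8$ conditions in all.

\begin{defn}
A \emph{brick} is a hypergraph of the following form. Its vertex set is partitioned into \emph{classes}, each with a \emph{support} in $[N]$. One class, the \emph{apex}, has support $[N]$. Each layer has three classes of equal size, whose supports are its fibres. Their sizes and names are as follows.
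\begin{itemize}
\item For $j\in[N]$ the classes of the $j$th layer have size $N+j$. The first of them whose support does not contain $j$ is the \emph{block} $Y_j$.
\item One layer has classes of size $h$. Their union is the \emph{anchor} $A$.
\item For each position $\pi$ one layer has classes of size $k-3h-|S_\pi|$. The first is the \emph{label} $L_\pi$.
\item One layer has classes of size $6$. The first is called $\Omega$.
\item Two layers have classes of size $1$. The first class of one of them is $\{p\}$, and the union of the three classes of the other is $\Delta$.
\end{itemize}
For each $j\in[N]$ there is one edge. It consists of all classes whose support contains $j$, together with one vertex of $Y_j$, called a \emph{mark}. The size $a$ of the apex is chosen so that the edges have size $k$.
\end{defn}

Different choices of marks give isomorphic bricks. An edge has at most $h+1.4\cdot10^7$ vertices outside the apex, so $a\ge0.52k$. By \ref{L2} and \ref{L1}, respectively, a brick has the following properties.
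\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Two distinct edges share at least $a$ and at most $k-N$ vertices.
\item\label{B2} Every vertex lies in at least $2c$ edges, and every vertex outside the apex misses at least $2c-1$ edges.
\end{enumerate}
We say that a brick $R'$ \emph{lies on} a brick $R$ if each class of $R'$ equals the corresponding class of $R$. The two can then differ only in their marks.

\subsection{Lemmas}
\begin{lem}\label{lem:rigid}
Let $R$ and $R'$ be bricks on the board. If all but at most $c$ edges of $R'$ belong to $R$, then $R'$ lies on $R$.
\end{lem}
\begin{proof}
Regard the vertices outside a brick as one more class, with empty support. For two vertices, count the edges containing exactly one of them. The count is at most $1$ if they are in the same class and at least $2c-2$ otherwise. Since the counts in $R$ and $R'$ differ by at most $c$, the two bricks induce the same partition into classes.

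The $j$th edge of a brick splits exactly one class, and this class has size $N+j$. So a common edge has the same index in both bricks. Hence the supports of any class in $R$ and in $R'$ differ in at most $c$ elements, and by \ref{L1} the class has the same role in both.
\end{proof}

\begin{lem}\label{lem:brick}
Suppose that the classes of a brick have been placed on the board, and that at a player's turn some vertex of the apex is free. Then he can claim a brick with these classes in his next $N$ moves.
\end{lem}
\begin{proof}
He claims the edges in order. There are $N+j$ choices for the $j$th edge, all containing the apex, and his opponent has claimed at most $j-1$ of them.
\end{proof}

The last lemma is the standard compactness argument.

\begin{lem}\label{lem:compact}
The game $\R(\Kw,H)$ is a \PI-win if and only if, for some $d$, \PI{} can force a win within $d$ of his moves. For $n\ge2kd$, he can force a win within $d$ moves on $\Kw$ if and only if he can do so on $K_n^{(k)}$.
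\end{lem}
\begin{proof}
Up to permuting the free vertices, each position has finitely many moves. So if \PI{} is to move and cannot force a win in a bounded number of moves, then after any move of his, \PII{} can either win or restore this situation. For the second statement, note that $d$ rounds touch at most $2kd$ vertices.
\end{proof}

\section{From counter machines to weak games}\label{sec:weak}
Consider a finite set of \emph{symbols}, each of arity $1$ or $2$. A \emph{fact} on a set $V$ is a pair $(s,S)$, where $s$ is a symbol and $S\subseteq V$ has size equal to the arity of $s$. A \emph{pattern} is a set of at most $15$ facts on $\{1,2,3\}$ with pairwise distinct symbols. A finite family of patterns defines a weak game on the facts on a countably infinite set $V$. Its winning sets are the images of the patterns under injections $\{1,2,3\}\to V$. Maker moves first, and Breaker may pass.

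\begin{prop}\label{prop:weak}
From a two-counter machine $M$ one can compute a finite family of patterns with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{weak:a} If $M$ does not halt, Breaker can prevent Maker from ever owning a winning set.
\item\label{weak:b} If $M$ halts, there are distinct facts $f_1,g_1,\dots,f_r,g_r$ such that $\{f_1,\dots,f_r\}$ contains a winning set and the following holds for every $i$. If play begins $f_1,g_1,\dots,f_i$ and Breaker does not continue with $g_i$, then Maker can complete a winning set within three more moves, using no further vertices.
\end{enumerate}
\end{prop}

The rest of this section is the proof. We first describe an auxiliary game in which vertices have sorts, and then encode the sorts by facts.

\subsection{The patterns}
There are four \emph{sorts} $(i,\varepsilon)$, where $i\in\{1,2\}$ names a counter and $\varepsilon\in\{0,1\}$. An \emph{element} is a vertex of $V$ together with a sort. Elements occurring in the same statement or winning set below are always on distinct vertices. The \emph{statements} are:
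\begin{itemize}
\item $\Zero(v)$, with $v$ of sort $(i,0)$;
\item $\Succ(w,v)$, with $w$ of sort $(i,\varepsilon)$ and $v$ of sort $(i,1-\varepsilon)$;
\item $\Conf_q(v,w)$, with $q$ a state, $v$ of a sort $(1,\varepsilon)$ and $w$ of a sort $(2,\varepsilon')$.
\end{itemize}
We call $\Zero(v)$ and $\Succ(w,v)$ \emph{births} of $v$. When the arguments have been given values in $\{0,1,\dots\}$, the three statements are \emph{true} if, respectively, $v=0$, $v=w+1$, or $M$ reaches state $q$ with counter values $v,w$.

The \emph{rules} are $\Zero(v),\Zero(w)\Rightarrow\Conf_{q_0}(v,w)$ and the following. If the instruction of $q$ increases the first counter, we take
\[
\Conf_q(v,w),\ \Succ(v,v')\Rightarrow\Conf_{q'}(v',w).
\]
If it tests the first counter, we take
\[
\Conf_q(v,w),\ \Zero(v)\Rightarrow\Conf_{q'}(v,w),\qquad
\Conf_q(v,w),\ \Succ(v',v)\Rightarrow\Conf_{q''}(v',w).
\]
The second counter is treated in the same way. In each rule, true premises give a true conclusion, and every argument of the conclusion occurs in a premise.

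The \emph{sorted game} is a weak game played on the following \emph{atoms}. Each element $v$ has atoms $\sa(v)$ and $\sA(v)$. Each statement $\sigma$ has atoms $\se(\sigma),\sy(\sigma),\sy'(\sigma),\sn(\sigma),\sn'(\sigma)$, and a birth also has an atom $\sB(\sigma)$. Put
\[
[\sigma]=\{\se(\sigma),\sy(\sigma)\}\cup\{\sa(v):v\text{ is an argument of }\sigma\}.
\]
Informally, Maker asks about $\sigma$ by claiming $\se(\sigma)$, and has established $\sigma$ once he owns $[\sigma]$. The winning sets are:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\{\sa(v),\sA(v)\}$, $\{\se(\sigma),\sy(\sigma),\sy'(\sigma)\}$ and $\{\se(\sigma),\sn(\sigma),\sn'(\sigma)\}$, for all $v$ and $\sigma$;
\item\label{W2} $[\sigma]\cup\{\sB(\sigma)\}$, for each birth $\sigma$;
\item\label{W3} $\{\se(\sigma),\sn(\sigma),\sA(v)\}$ for $\sigma=\Zero(v)$, and $\{\se(\sigma),\sn(\sigma),\sA(v),\sa(w)\}$ for $\sigma=\Succ(w,v)$;
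\item\label{W4} $[\sigma_1]\cup[\sigma_2]\cup\{\se(\sigma),\sn(\sigma)\}$, for each rule $\sigma_1,\sigma_2\Rightarrow\sigma$;
\item\label{W5} $[\Conf_{q_{\rm halt}}(v,w)]$, for all $v,w$.
\end{enumerate}
Each has at most nine atoms and involves at most three elements, which have distinct sorts.

The \emph{symbol} of an atom is what remains when its vertices are forgotten and their sorts are kept. The symbol and the unordered set of vertices form the fact \emph{underlying} the atom. Thus a unary fact underlies one atom and a binary fact underlies two. For distinct sorts $\alpha,\beta$ we add a unary symbol $\sS_{\alpha\beta}$, and call its facts \emph{sort facts}. An atom on two elements $(v,\alpha)$ and $(w,\beta)$ \emph{requires} $\sS_{\alpha\beta}(v)$ and $\sS_{\beta\alpha}(w)$.

The winning sets of our weak game are the sets $\{\sS_{\alpha\beta}(v),\sS_{\beta\alpha}(v)\}$ and, for each set in \ref{W1}--\ref{W5}, the set of facts underlying or required by its atoms. Each has at most $9+6$ facts, with distinct symbols. So they are the images of a finite family of patterns, computable from $M$.

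\subsection{Breaker's strategy}
Assume that $M$ does not halt. In the sorted game Breaker gives an element $v$ a permanent value exactly when he claims $\sA(v)$. He plays as follows, passing if no atom is prescribed or if he already owns it.
\begin{enumerate}[label=(\arabic*)]
\item\label{s1} Suppose Maker claims $\se(\sigma)$ for a birth $\sigma$ of $v$. If $\sigma=\Succ(w,v)$ and $w$ has no value, Breaker claims $\sa(w)$. Otherwise he looks at $\sA(v)$. If it is his, he claims $\sy(\sigma)$. If it is Maker's, he claims $\sn(\sigma)$. If it is unclaimed, he claims it, gives $v$ the value which makes $\sigma$ true, and \emph{accepts} $\sigma$.
\item\label{s2} Suppose Maker claims $\se(\sigma)$ for any other statement. If some argument $w$ has no value, Breaker claims $\sa(w)$. Otherwise he claims $\sn(\sigma)$ if $\sigma$ is true and $\sy(\sigma)$ if it is false.
\item\label{s3} Suppose Maker claims another atom of a statement $\sigma$. If Maker does not own $\se(\sigma)$, Breaker claims it. Otherwise he answers either of $\sy(\sigma),\sy'(\sigma)$ with the other, and either of $\sn(\sigma),\sn'(\sigma)$ with the other. He answers $\sB(\sigma)$ with $\sa(v)$ if $\sigma$ is an accepted birth of $v$.
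\item\label{s4} Breaker answers $\sA(v)$ with $\sa(v)$. If $v$ has no value, he answers $\sa(v)$ with $\sA(v)$ and gives $v$ the value $0$. Otherwise $v$ has a unique accepted birth $\sigma$, and he answers $\sa(v)$ with $\sB(\sigma)$.
\end{enumerate}
By \ref{s3}, when Maker claims $\se(\sigma)$ he owns no other atom of $\sigma$. By \ref{s4}, at that time he does not own $\sa(w)$ for any $w$ without a value. So Breaker is never asked to claim an atom of Maker, and Maker never owns a set in \ref{W1}.

Suppose Maker owns $[\sigma]$. Then $\sigma$ was accepted in \ref{s1} or found true in \ref{s2}, since after any other answer to $\se(\sigma)$ Breaker owns an atom of $[\sigma]$. In particular, the arguments of $\sigma$ have values and $\sigma$ is true. This excludes \ref{W5}. It also excludes \ref{W2}, since $\sa(v)$ and $\sB(\sigma)$ are paired once $\sigma$ is accepted. After any answer in \ref{s1}, Breaker owns an atom of the corresponding set in \ref{W3}. Finally, if Maker owned a set in \ref{W4}, the premises would be true, and hence so would $\sigma$. The answer in \ref{s2} would then have been $\sn(\sigma)$ or some $\sa(w)\in[\sigma_1]\cup[\sigma_2]$, a contradiction. So Breaker wins the sorted game.

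In the game on facts Breaker simulates the sorted game. An atom is \emph{dead} if he owns its underlying fact or a fact which it requires, and \emph{live} otherwise. To \emph{report} a live atom is to enter it as Maker's next move in the simulation and then kill the answering atom, as explained below. Breaker plays as follows, passing when nothing is prescribed.
\begin{itemize}
\item Suppose Maker claims $\sS_{\alpha\beta}(v)$. If $\sS_{\beta\alpha}(v)$ is unclaimed, Breaker claims it. Otherwise it is already his, and he reports the live atom waiting at $\sS_{\alpha\beta}(v)$, if there is one.
\item If Maker claims a fact underlying exactly one live atom, Breaker reports that atom.
\item Suppose Maker claims a fact underlying two live atoms, one on $(v,\alpha),(w,\beta)$ and the other on $(v,\beta),(w,\alpha)$. Breaker owns neither $\sS_{\alpha\beta}(v)$ nor $\sS_{\beta\alpha}(v)$, so both are unclaimed. He claims $\sS_{\beta\alpha}(v)$, which kills the second atom, and lets the first \emph{wait} at $\sS_{\alpha\beta}(v)$.
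\end{itemize}
At most one atom ever waits at a given sort fact, and every live atom whose underlying fact is Maker's has been reported or is waiting. Therefore a live answering atom can be killed in one move: either its underlying fact is unclaimed, or it is waiting at an unclaimed fact which it requires. Thus all Breaker's atoms in the simulation are dead, and every report is a legal move.

Maker never owns both $\sS_{\alpha\beta}(v)$ and $\sS_{\beta\alpha}(v)$. If he completed any other winning set, its atoms would all be live and, once his last move is processed, none would be waiting. They would all have been reported, which is impossible. This proves \ref{weak:a}.

\subsection{Maker's strategy}
Assume that $M$ halts, with both counters always at most $J$. Take distinct vertices $v_{i,j}$ for $i\in\{1,2\}$ and $0\le j\le J$, and give $v_{i,j}$ the sort $(i,j\bmod2)$. We identify the atoms on these elements with their underlying facts, and list the moves and answers $(f,g)$ in order.

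First come $(\sS_{\alpha\beta}(v),\sS_{\beta\alpha}(v))$, for each of these vertices $v$, its sort $\alpha$, and each $\beta\ne\alpha$. After this Maker owns all the required sort facts. Next, for each $i$ and for $j=0,\dots,J$, let $v=v_{i,j}$, and let $\sigma$ be $\Zero(v)$ if $j=0$ and $\Succ(v_{i,j-1},v)$ otherwise. We list
\[
(\se(\sigma),\sA(v)),\qquad(\sy(\sigma),\sy'(\sigma)),\qquad(\sa(v),\sB(\sigma)).
\]
Finally, for the successive configurations $(q,j,j')$ of $M$, let $\sigma=\Conf_q(v_{1,j},v_{2,j'})$ and list
\[
(\se(\sigma),\sn(\sigma)),\qquad(\sy(\sigma),\sy'(\sigma)).
\]
The configurations of a halting run are distinct, so all these facts are distinct. At the end Maker owns a set in \ref{W5}.

In every case except $(\se(\sigma),\sA(v))$, the fact $g$ would at once complete a winning set for Maker. In the exceptional case, suppose Breaker does not claim $\sA(v)$. If he claims $\sn(\sigma)$, Maker claims $\sy(\sigma)$, forcing $\sy'(\sigma)$, then $\sa(v)$, and then one of $\sA(v)$ and $\sB(\sigma)$. Otherwise three consecutive terms of
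\[
\sn'(\sigma),\quad\sn(\sigma),\quad\sA(v),\quad\sa(v)
\]
are unclaimed. Any two consecutive terms complete a winning set, so Maker claims the middle one of the three and wins on his next move. This proves \ref{weak:b} and Proposition~\ref{prop:weak}.\qed

\section{The target hypergraph}\label{sec:target}
\subsection{Construction}
Fix $M$ and the patterns of Proposition~\ref{prop:weak}. For each position $\pi$ introduce $100$ \emph{dummy} symbols of arity $|S_\pi|$. For each pattern, assign its facts to distinct positions, a fact $(s,S)$ going to a position $\pi$ with $S_\pi=S$. A \emph{labelling} $\lambda$ of the pattern gives each of these positions the symbol of its fact, and gives every other position one of its own dummy symbols. Labellings are injective.

For $j\in\{1,2,3\}$ take a set $A^j$ consisting of three classes of size $h$. For each symbol $s$ used by some labelling take a set $L^j(s)$ whose size is $k-3h$ minus the arity of $s$. All these sets are disjoint, and $W^j$ denotes the union of those with superscript $j$.

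Let $m$ be three times the total number of labellings. The \emph{frame} is the union of bricks $R_0,\dots,R_{m+1}$, which are vertex-disjoint except for the following identifications.
\begin{itemize}
\item The bricks $R_1,\dots,R_m$ correspond to the pairs $(j,\lambda)$. The brick of $(j,\lambda)$ has anchor $A^j$ and labels $L_\pi=L^j(\lambda(\pi))$.
\item The bricks $R_1,\dots,R_{m+1}$ have the same set $\Delta$, and their apexes contain a common set $X$ of $2N+4$ vertices. One vertex $x\in X$ also lies in the apex of $R_0$.
\item A further vertex $u$ lies in the apexes of $R_1,\dots,R_m$.
\item For $1\le i\le m$, the marks of $R_i$ are $N$ further vertices of the apex of $R_{i+1}$.
\end{itemize}
At most $3N+5$ vertices of an apex lie in other bricks, and $k-a+3N+5<a$. Hence
\begin{equation}\label{eq:far}
\text{edges of different bricks share fewer than $a$ vertices.}
\end{equation}
From now on $\Omega$ and $p$ refer to $R_{m+1}$. Split $\Omega$ into triples $\Omega_1$ and $\Omega_2$, and fix $\delta\in\Delta$. Let $C$ consist of $u$, $p$ and the marks of $R_0$ and $R_{m+1}$, so that $|C|=2N+2$.

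\begin{defn}
The hypergraph $H=H_M$ consists of the frame and the following edges:
\begin{itemize}
\item the \emph{probe}: the $90$ edges $A\cup L_\pi\cup\{w_i:i\in S_\pi\}$, where $A$ and $L_\pi$ are those of $R_0$;
\item the \emph{tail}: the $t$ edges $X\cup\{\delta,p\}\cup Z_i$ for $1\le i\le t$;
\item the \emph{pair}: the two edges $C\cup\Omega_1\cup Z$ and $C\cup\Omega_2\cup Z$.
\end{itemize}
Here $\{w_1,w_2,w_3\}$, $Z_1,\dots,Z_t$ and $Z$ are disjoint sets outside the frame, of the sizes which make $H$ $k$-uniform. The frame and the probe form the \emph{core}.
\end{defn}

Let $\kappa$ be the number of edges of the core, so that $|E(H)|=\kappa+t+2$. Observe that
\begin{equation}\label{eq:count}
\text{the edges of the pair have exactly $\ell$ vertices in the frame, and all other edges have more.}
\end{equation}

Given a copy of the frame on the board, we single out two kinds of edges of the board.

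\begin{defn}
A \emph{half} is an edge with exactly $\ell$ vertices in the frame, namely $u$, $p$, one vertex of each block of $R_0$ and of $R_{m+1}$, and three vertices of $\Omega$. The \emph{partner} of a half $f$ is the half $f\mathbin\triangle\Omega$.

A \emph{$j$-fact} is an edge $A^j\cup L^j(s)\cup S$, where $s$ is a non-dummy symbol and $|S|$ is its arity. We identify it with the fact $(s,S)$.
\end{defn}

Since $|L^j(s)|\ge3>|S|$, a $j$-fact determines $s$ and $S$. Two $j$-facts share at least $k-7$ vertices, so by \ref{B1}
\begin{equation}\label{eq:fact}
\text{for each $j$, any brick on the board contains at most one $j$-fact.}
\end{equation}

\subsection{Properties}
\begin{lem}\label{lem:core}
Either player can claim a copy of the core in his first $\kappa$ moves. He can later add a tail to it in any $t$ moves.
\end{lem}
\begin{proof}
He first claims the probe, taking for each edge a label made of free vertices. He then claims $R_0,\dots,R_{m+1}$ in order by Lemma~\ref{lem:brick}, each time placing the vertices which are not yet determined on free vertices. These include all the blocks and part of the apex. The marks of $R_i$ are needed only for placing $R_{i+1}$. Each tail edge can be completed with free vertices.
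\end{proof}

We say that a copy $H'$ of $H$ is \emph{aligned} with a copy $H_0$ if each brick of $H'$ has all but at most $c$ of its edges in the frame of $H_0$.

\begin{lem}\label{lem:align}
Let $H'$ be aligned with $H_0$, and let their bricks be $R_i'$ and $R_i$. Then $R_i'$ lies on $R_i$ for all $i$, and $R_i'=R_i$ for $1\le i\le m$. The pair of $H'$ consists of two partner halves of $H_0$.
\end{lem}
\begin{proof}
By \ref{B1}, \eqref{eq:far} and Lemma~\ref{lem:rigid}, each brick of $H'$ lies on a brick of $H_0$. Distinct bricks have distinct vertex sets, so this defines a permutation of $\{0,\dots,m+1\}$. It preserves the relation ``a block of the first brick meets the apex of the second''. This relation is the directed path $1,2,\dots,m+1$ together with the isolated point $0$, so the permutation is the identity.

For $1\le i\le m$, the marks of $R_i$ are the vertices of its blocks which lie in the apex of $R_{i+1}$. Also, $u$ is the only vertex which lies in the apexes of $R_1,\dots,R_m$ but not in that of $R_{m+1}$. So these vertices are the same in both copies, and the remaining statements follow.
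\end{proof}

Both players will use the next lemma to make threats whose answers are not counter-threats.

\begin{lem}\label{lem:safe}
Let $H_0$ be a copy of $H$, and let $C^*$ and $\Omega^*$ be disjoint sets of $2N+2$ and $6$ vertices. Then $\Omega^*$ has an enumeration $\omega_1,\dots,\omega_6$ with the following property. Let $B$ be a triple with $\omega_6\in B\subseteq\{\omega_3,\dots,\omega_6\}$, and let $Z^*$ be a set of $k-\ell$ vertices outside the frame of $H_0$. If $f=C^*\cup B\cup Z^*$ is a half of $H_0$, then its partner is $f\mathbin\triangle\Omega^*$.
\end{lem}
We call such an enumeration \emph{safe} for $H_0$.
\begin{proof}
If $\Omega^*$ is the set $\Omega$ of $H_0$, any enumeration works. Otherwise we arrange that $f$ is never a half. Partition the vertices of the board into $\{u\}$, $\{p\}$, $\Omega$, the blocks of $R_0$ and $R_{m+1}$, and the rest. If $f$ is a half, its $\ell$ frame vertices are exactly $C^*\cup B$. So $B$ meets each part in a number of vertices determined by $C^*$, and this number is at most $1$ for parts other than $\Omega$. If $\Omega^*$ lies in one part, this is impossible.

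Otherwise choose a part which splits $\Omega^*$, and order $\Omega^*$ so that the indicator of this part takes the values $0=\chi_1\le\dots\le\chi_6=1$. A triple among the first four vertices which contains the first has indicator sum at most $\chi_3+\chi_4$. A triple among the last four which contains the last has sum at least $\chi_3+\chi_4+1$. One of the two families avoids the prescribed number, so this order or its reverse works.
\end{proof}

\section{A drawing strategy}\label{sec:draw}
\subsection{Setting}
Assume that $M$ does not halt. The \emph{plan} of \PII{} is to claim a core, then a tail, and then to give \emph{checks}. Let $C^*$ and $\Omega^*=\{\omega_1,\dots,\omega_6\}$ be the sets $C$ and $\Omega$ of his core. A check is an edge $C^*\cup\{\omega_1,\omega_2,\omega_3\}\cup Z^*$, where $Z^*$ consists of free vertices. Its \emph{reply} is $C^*\cup\{\omega_4,\omega_5,\omega_6\}\cup Z^*$. If \PI{} claims the reply, \PII{} gives another check. Otherwise \PII{} claims it and completes $H$.

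\PII{} departs from the plan only if there is an \emph{alarm}. This means that at one of his turns, before he has given a check, all the edges of \PI{} lie in a copy $H_0$ of $H$, and \PI{} owns all the non-tail edges of $H_0$ except exactly one, $e$. Only the first alarm counts. At that time \PI{} has at least $\kappa+1$ edges, so \PII{} has finished his core. He claims $e$ and continues as described in Cases 2 and 3 below. Whenever he is told to pass, or to claim an edge which he already owns, he claims an edge on free vertices instead.

If there has been no alarm by the first check, let $H_0$ be any copy of $H$ in which \PI{} then owns all but at most one edge of the frame, if there is such a copy. Whenever $H_0$ is defined, \PII{} uses an enumeration of $\Omega^*$ which is safe for it. The three cases below parallel those in \cite{Hefetz}.

Assume for a contradiction that \PI{} wins with a copy $H'$. His edges are the \emph{early} ones, claimed before the first check, the replies, and at most one \emph{last} edge. A vertex of one of the sets $Z^*$ lies in at most two of his edges, so by \ref{B2} it is not in the frame of $H'$. By \eqref{eq:count}, a reply can therefore occur in $H'$ only in the pair. If a reply is a half of $H_0$, its partner is the preceding check, which belongs to \PII. So Lemma~\ref{lem:align} gives the following.
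\begin{equation}\label{eq:noreply}
\text{The frame of $H'$ contains no reply. If $H'$ is aligned with $H_0$, then $H'$ contains no reply.}
\end{equation}

\subsection{Case 1: there is no alarm}
Here \PI{} has $\kappa+t+1=|E(H)|-1$ early edges. All but at most one of the frame edges of $H'$ are early, so $H_0$ is defined. At most $90+t+3\le c$ of the early and last edges lie outside the frame of $H_0$, so $H'$ is aligned with $H_0$. By \eqref{eq:noreply}, $H'$ consists of all the early edges and the last edge.

During the early moves, the number of non-tail edges of $H'$ not owned by \PI{} falls from $\kappa+2$ to at most $1$, by at most one per move. When it equals $1$ there is an alarm, a contradiction.

\subsection{Case 2: the edge $e$ lies in the core of $H_0$}
After claiming $e$, \PII{} resumes his plan. So \PI{} has at most $|E(H)|$ early edges, of which at most $t+1$ are claimed after the alarm. At most $(90+t+2)+(t+2)\le c$ of the early and last edges lie outside the frame of $H_0$. Hence $H'$ is aligned with $H_0$, and by \eqref{eq:noreply} it omits at most one early edge.

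In particular, $H'$ contains an edge of the pair of $H_0$. The two frames have the same vertices, so by \eqref{eq:count} this edge is in the pair of $H'$. It determines the marks of $R_0$ and $R_{m+1}$ in both copies. By Lemma~\ref{lem:align}, the two frames are equal.

Next, $H'$ contains all but at most two edges of the probe of $H_0$. Such an edge contains the anchor of $R_0$ and exactly one of its labels, so it is the probe edge of $H'$ with the same position. For each $i$ there are $15$ positions with $S_\pi=\{i\}$, so the vertex $w_i$ is the same in both copies. Thus the two cores are equal, and $H'$ contains the edge $e$ of \PII, a contradiction.

\subsection{Case 3: the edge $e$ lies in the pair of $H_0$}
Halves and $j$-facts now refer to $H_0$. When \PII{} claims $e$, \PI{} owns no $j$-fact, and his only half is the partner of $e$. From then until his first check, \PII{} plays as follows.
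\begin{itemize}
\item He answers a half with its partner.
\item For each $j\in\{1,2,3\}$ separately, he answers $j$-facts by Breaker's strategy from Proposition~\ref{prop:weak}\ref{weak:a}, where $V$ is the vertex set of the board. If the strategy asks for a fact which corresponds to no edge, he regards it as his and passes.
\item He answers any other move, called a \emph{stray}, with the next move of his plan.
\end{itemize}
There are at most $t+1$ strays. Except for the very last edge he claims, every half of \PI{} has a partner owned by \PII, and every $j$-fact of \PI{} has been answered. Here we use that the enumeration is safe and that replies are not $j$-facts. Consequently
\begin{equation}\label{eq:never}
\text{\PI{} owns neither two partner halves nor a winning set of $j$-facts.}
\end{equation}

Consider a brick of $H'$. An edge of it which is neither a half nor in the frame of $H_0$ is a probe or tail edge of $H_0$, a stray, the last edge or a $j$-fact. By \eqref{eq:fact} there are at most $90+t+(t+1)+1+3\le c$ such edges. A half and a frame edge share at most $\ell<a$ vertices, so the brick cannot contain both. It is therefore of one of two kinds.
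\begin{itemize}
\item It is \emph{old} if all but at most $c$ of its edges are in the frame of $H_0$. It then lies on a brick of $H_0$, by \ref{B1}, \eqref{eq:far} and Lemma~\ref{lem:rigid}.
\item It is \emph{new} if all but at most $c$ of its edges are halves. It then contains $u$ and $p$, and by \ref{B2} each of its vertices lies in a half.
\end{itemize}
If all the bricks are old, then $H'$ is aligned with $H_0$, and Lemma~\ref{lem:align} contradicts \eqref{eq:never}. So some brick is new. Some brick is also old, because $R_0'$ shares only one vertex with each other brick of $H'$, whereas two new bricks share $u$ and $p$.

The vertex $x'$ of $H'$ lies in the apex of every brick of $H'$. So it lies both in a half and in an apex of $H_0$, and the only such vertex is $u$. It follows that every old brick lies on one of $R_1,\dots,R_m$.

If $R_0'$ were new, the other $m+1$ bricks would all be old and would lie on distinct bricks among these $m$, which is impossible. So $R_0'$ is old and lies on the brick of some $(j,\lambda)$. The probe of $H'$ then contains a set of $j$-facts which is an image of the pattern of $\lambda$. This contradicts \eqref{eq:never}.

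Thus \PI{} does not win, and $\R(\Kw,H)$ is a draw.\qed

\section{A winning strategy}\label{sec:win}
Assume now that $M$ halts.

\subsection{The three stages}
\paragraph{First stage.}
\PI{} claims a core in $\kappa$ moves. Unless stated otherwise, named sets and $j$-facts refer to this core. Let $G$ be the set of the first $\kappa$ edges of \PII. Call a copy of $H$ \emph{close} if all but at most $t+1$ edges of its frame are in $G$.

If there is a close copy, \PI{} fixes one, $H_0$, and an enumeration $\omega_1,\dots,\omega_6$ of $\Omega$ which is safe for $H_0$, with $C^*=C$. Let $p_0$ be the vertex $p$ of $H_0$, and let $v_0$ be a vertex in the anchor of its brick $R_0$. Since $W^1,W^2,W^3$ are disjoint, he can fix $j$ with $p_0,v_0\notin W^j$. If there is no close copy, the enumeration and $j$ are arbitrary. The \emph{fresh} vertices used below are chosen among those which are free at this moment and lie outside $H_0$.

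\paragraph{Second stage.}
Let $U$ be the subhypergraph of $H$ formed by $R_1,\dots,R_{m+1}$ and the tail. Take two injections $\varphi_1,\varphi_2$ of $V(U)$ into the board as follows. Both map $X$ onto $C\cup\{\omega_1,\omega_2\}$, with $x$ going to $u$. Both map $\Delta$ onto $\{\omega_3,\omega_4,\omega_5\}$, and all other vertices to fresh vertices. They agree except on $\Omega_2$, whose two images are disjoint.

Every edge of $U$ contains $X$ and exactly one vertex of $\Delta$. So every edge $f$ of $\varphi_1(U)\cup\varphi_2(U)$ consists of $C$, three vertices of $\Omega\setminus\{\omega_6\}$ and fresh vertices. \PI{} claims these edges one at a time. The \emph{reply} to $f$ is $f\mathbin\triangle\Omega$. It contains $\omega_6$, so it is not one of the edges he needs. If \PII{} ever fails to claim the reply, \PI{} claims it, adds a tail to his core, and completes $H$ within $t+1$ moves.

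\paragraph{Third stage.}
\PI{} claims the facts $f_1,\dots,f_r$ of Proposition~\ref{prop:weak}\ref{weak:b} as $j$-facts, on fresh vertices not used in the second stage. The \emph{reply} to $f_i$ is $g_i$. When \PII{} fails to reply, or when the sequence ends, \PI{} finishes as follows.

Within three moves he owns an image of some pattern. He regards it as an image on three vertices, adding fresh ones if necessary. For each position not used by the pattern, he claims the probe edge on these vertices given by one of the $100$ dummy symbols of that position. One is always available, since \PII{} has made fewer than $100$ moves other than replies since the first stage. Now \PI{} owns a probe on the brick $R_i$ of some $(j,\lambda)$.

The brick $R_i$ meets $\varphi_1(U)$ and $\varphi_2(U)$ only in the vertex $u$, which lies in its apex and is the image of $x$. So for $b=1,2$, the brick $R_i$, this probe and $\varphi_b(U)$ form a copy of $H$ without its pair, with $R_i$ in the role of $R_0$. The two copies have the same sets $C$ and $\Omega_1$, but different sets $\Omega_2$. \PI{} claims a first edge of the pair, common to both copies and completed with free vertices. On his next move he claims one of the two possible second edges. The finish takes at most $3+90+2\le t+1$ moves.

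\subsection{The replies do not help \PII}
It remains to show that \PII{} does not win first. Before \PI{} completes $H$, the edges of \PII{} are $G$, the replies, and at most $t+1$ \emph{extra} edges. Assume for a contradiction that they contain a copy $H'$ of $H$.

\medskip
\noindent\textbf{Claim.} No brick $R'$ of $H'$ contains a reply.

\begin{proof}[Proof of the claim]
Suppose $R'$ contains a reply from the third stage. A fresh vertex of this reply lies in at least $2c$ edges of $R'$, and all but at most $t+1$ of these are replies from the third stage. This contradicts \eqref{eq:fact}.

Suppose $R'$ contains a reply from the second stage. It shares at most $\ell<a$ vertices with any edge of $G$, so all but at most $t+1$ edges of $R'$ are replies from the second stage. Each of these has the form $\varphi_b(g)\mathbin\triangle\Omega$ for an edge $g$ of $U$, its \emph{source}. Two replies with the same source share at least $k-3$ vertices, so by \ref{B1} the sources are distinct. Discarding the sources in the tail, we keep at least $N-2t-1$ edges of $R'$.

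Two triples in $\Omega$ have as many common vertices as their complements. So two replies share at most as many vertices as their sources. By \ref{B1} and \eqref{eq:far}, the sources we kept lie in a single brick of $U$. By \ref{B2}, their common vertices are exactly its apex, and each vertex of $\Delta$ lies in at least one of them. The corresponding replies therefore have $a-2$ common vertices outside $\Omega$, and only $\omega_6$ in common inside $\Omega$. This is impossible, since they all contain the $a$ vertices of the apex of $R'$.
\end{proof}

By the claim $H'$ is close, so $H_0$ was defined. At most $90+t+1$ edges of $G$ lie outside the frame of $H_0$. Hence at most $90+2t+2\le c$ frame edges of $H'$ do, and $H'$ is aligned with $H_0$.

By Lemma~\ref{lem:align}, every edge of $H'$ outside its frame contains $p_0$ or $v_0$. So it is not a reply from the third stage. A reply from the second stage has at most $\ell$ vertices in the frame of $H_0$, so by \eqref{eq:count} it could only belong to the pair of $H'$. As the enumeration is safe, the other edge of the pair would then be the edge of \PI{} to which it replied. So $H'$ contains no reply at all, and has at most $\kappa+t+1<|E(H)|$ edges, a contradiction.

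Thus \PI{} wins. Since $H_M$ is computable from $M$, this completes the proof of Theorem~\ref{th:main}.\qed

\subsection{The corollaries}
\begin{proof}[Proof of Corollaries~\ref{cor:undec}--\ref{cor:zfc}]
By Lemma~\ref{lem:compact}, winning in bounded time on large finite boards is the same as winning on $\Kw$, and a finite search decides whether \PI{} can force a win within a given number of moves. So the set of targets which he wins is recursively enumerable, and Theorem~\ref{th:main} reduces the halting problem to it. This proves Corollary~\ref{cor:undec}.

If every \PI-win on $\Kw$ could be forced within $F(|V(H)|)$ moves, the same search would decide the outcome. So some \PI-win needs more moves, and by Lemma~\ref{lem:compact} it needs the same number on all large finite boards. This proves Corollary~\ref{cor:time}.

Finally, let $M$ search for a contradiction in ZFC. Then ZFC proves that $\R(\Kw,H_M)$ is a draw if and only if ZFC is consistent. Corollary~\ref{cor:zfc} follows from G\"odel's second incompleteness theorem.
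\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{Key aspects}
In the drawing strategies of \cite{Hefetz,DHT,BO2}, an unlimited supply of threats serves to keep the opponent busy. Here \PI{} also uses it to build. Any hypergraph whose edges all contain a suitable common set can be obtained through threats, so the target has to limit what this freedom achieves. It does so by a small count: all the threats contain the two vertices $u$ and $p$, whereas $R_0$ is attached to the other bricks at one vertex. Everything in the frame except $R_0$ can therefore be rebuilt, while $R_0$ must be taken from a list fixed in advance.

The undecidability comes from the race between the players. In the weak game with a single target on a complete board, Maker always wins, and Ramsey's theorem bounds his time computably. In the strong game with target $H_M$, \PI{} can afford only about a hundred moves which \PII{} does not have to answer, and this confines him to the game of Section~\ref{sec:weak}.

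\subsection{Open problems}
The large rank is used to make the bricks both rigid and quick to build. The weak game itself has only unary and binary facts, which suggests that much smaller ranks may suffice.

\begin{que}
Is the outcome of $\R(K_\omega^{(3)},H)$ undecidable?
\end{que}

In a graph an edge has no room for a label, so a different mechanism would be needed.

\begin{que}
Is there a computable function $F$ such that, whenever $H$ is a graph and $\R(K_\omega,H)$ is a \PI-win, \PI{} can force a win within $F(|V(H)|)$ moves?
\end{que}

An explicit such function would reduce Beck's question for each clique to a finite computation. By Corollary~\ref{cor:time}, it cannot come from an argument which works in every rank.

\begin{thebibliography}{99}

\bibitem{AGXY}
J.~Ai, J.~Gao, Z.~Xu and X.~Yan.
Strong Ramsey game on two boards.
arXiv:2501.06830, 2025.

\bibitem{Beck02}
J.~Beck.
Ramsey games.
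\emph{Discrete Math.}, 249:3--30, 2002.

\bibitem{Beck08}
J.~Beck.
\emph{Combinatorial Games: Tic-Tac-Toe Theory}.
Cambridge University Press, 2008.

\bibitem{BG}
N.~Bowler and F.~Gut.
The $K^4$-game.
Preprint, 2023.

\bibitem{BO1}
N.~Bowler and H.~Ortm\"uller.
$\mathcal R(K_{\aleph_0},\hat K_{2,3})$ is a win for Player 1.
arXiv:2512.03664, 2025.

\bibitem{BO2}
N.~Bowler and H.~Ortm\"uller.
Drawing strategies in Strong Ramsey games for 3-uniform hypergraphs.
arXiv:2512.16722, 2025.

\bibitem{DHT}
S.~David, I.~Hartarsky and M.~Tiba.
Strong Ramsey games in unbounded time.
\emph{European J. Combin.}, 86, 2020. arXiv:1710.09955.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
\emph{Trans. Amer. Math. Soc.}, 106:222--229, 1963.

\bibitem{Harary}
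F.~Harary.
Achievement and avoidance games for graphs.
\emph{Ann. Discrete Math.}, 13:111--119, 1982.

\bibitem{Hefetz}
D.~Hefetz, C.~Kusch, L.~Narins, A.~Pokrovskiy, C.~Requil\'e and A.~Sarid.
Strong Ramsey games: Drawing on an infinite board.
\emph{J. Combin. Theory Ser. A}, 150:248--266, 2017.

\bibitem{LL}
H.~Li and X.~Liu.
Turing universality, computability, and incompleteness in hypergraph Tur\'an theory.
arXiv:2609.04295, 2026.

\bibitem{Minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Slany}
W.~Slany.
Graph Ramsey games.
Electronic Colloquium on Computational Complexity, Report TR99-047, 1999.

\end{thebibliography}
\end{document}
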